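\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ren}{\langle\varphi^{2}\rangle_{\rm ren}}
\begin{document}

\title{\bf Renormalized surface vacuum energy on a uniformly accelerated
plate and the sign of the induced cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite expressions are obtained for the surface energy density and stresses
on both faces of a uniformly accelerated Robin plate in the Fulling--Rindler
vacuum. They hold for a scalar field of any mass and curvature coupling in
$D\geq 2$ spatial dimensions. A normalization at zero acceleration removes
both the pole of the zeta function method and the ambiguity of its finite
part. For a massless field the result is an integral transform of one
function that does not depend on the Robin coefficient, and the limits of
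small and large acceleration are found in closed form. In $D=3$ we prove
that the renormalized field square on the face turned away from the horizon
is negative for every acceleration, every mass and every Robin coefficient
above the stability threshold of an inertial plate. For minimal coupling and
a repulsive plate, the cosmological constant induced on this face is
therefore always negative. On the other face, for a massless field, it
changes sign.
\end{abstract}

\bigskip
PACS number(s): 03.70.+k, 11.10.Gh, 11.10.Kk

\section{Introduction}

The vacuum of a quantum field depends on the time with respect to which
positive frequencies are defined. For uniformly accelerated observers the
natural choice gives the Fulling--Rindler vacuum \cite{Full73}. This state
is the flat spacetime model of the static vacuum outside a black hole, and
conformal maps carry results about it to cosmological backgrounds
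\cite{Birrell}. A reflecting plate at rest in the accelerated frame is the
simplest system in which a horizon and a boundary act on the vacuum
together.

The bulk vacuum stresses produced by such a plate were first found by
Candelas and Deutsch \cite{Cand77}. Massive fields with Robin conditions
were treated in Ref.~\cite{Saha02} for one plate and in Ref.~\cite{Saha05}
for two. More recent work is listed in Ref.~\cite{Saha26}. With Robin
conditions a part of the energy resides on the boundary \cite{Rome02}, and
the corresponding surface energy-momentum tensor was derived in
Ref.~\cite{Saha04}. Saharian and Setare \cite{SS} evaluated it on an
accelerated plate for a massless field by the zeta function method. On each
face their result is a pole plus a finite part, and the latter contains a
double integral to be computed numerically for each Robin coefficient. The
extensions to a brane in de Sitter spacetime \cite{Seta05} and to a
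spherical brane in a Rindler-like spacetime \cite{SS06} have the same
structure. A finite part that accompanies a pole can be given either sign by
changing the regularization scale. These results therefore leave open both
the value and the sign of the cosmological constant induced on the plate.

Here we carry out the renormalization, for arbitrary mass and dimension, and
study the sign analytically. The main results are the finite formulae
(\ref{ren}) and (\ref{Stieltjes}), the limits (\ref{limits}), and the $D=3$
inequality (\ref{main}). The inequality holds at all accelerations and has a
form that does not refer to any normalization.

Several of the tools are borrowed. The subtraction is of the adiabatic type
\cite{Birrell}, and our normalization extends the large mass condition of
Ref.~\cite{Bord97} to massless fields. The reduction of a Robin problem to
the Dirichlet-to-Neumann operator is used in Refs.~\cite{Barv06,Kirs23}, and
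the coefficients $n_l$ below are analogues of the Steklov heat invariants
\cite{Polt15}. Riccati comparison is a standard way to bound ratios of
Bessel functions \cite{Ruiz16}. At zero frequency the function $X$ below is
minus the lowest Robin eigenvalue outside a disk, for which bounds are given
in Ref.~\cite{Krej18}. The additional ingredient needed here is a bound
whose frequency integral reproduces all three subtracted terms exactly. A
monotonicity result for a subtracted Robin free energy on the hemisphere,
where the spectrum is explicit, appears in Ref.~\cite{Scar26}.

Section~\ref{sec:RR} treats the region on the right of the plate (RR region)
for general $D$. The sign in $D=3$ is established in Section~\ref{sec:sign}.
Section~\ref{sec:RL} deals with the region between the plate and the horizon
(RL region), and Section~\ref{sec:conc} summarizes the results.

\section{Renormalized surface energy-momentum tensor in the RR region}
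\label{sec:RR}

Let $\varphi$ be a real scalar field with mass $m\geq0$ and curvature
coupling $\zeta$ in the $(D+1)$-dimensional Rindler wedge,
$ds^2=\xi^2d\tau^2-d\xi^2-d{\bf x}^2$, $D\geq2$. The plate $\xi=a$ has
proper acceleration $1/a$, and on it
\begin{equation}
n^l\nabla_l\varphi=\sigma\varphi ,\qquad \sigma>-m ,  \label{bc}
\end{equation}
with $n^l$ the inward normal. The value $\sigma=-m$ is the stability
threshold of an inertial plate. In the notation of Ref.~\cite{SS},
$\sigma=-A_s$. We put $\kappa=\sigma a$ and $M=ma$.

Under condition (\ref{bc}) the surface tensor of Ref.~\cite{Saha04} is
$\tau_{ik}=\varphi^2[\zeta K_{ik}+(1/2-2\zeta)\sigma h_{ik}]$, where
$h_{ik}$ and $K_{ik}$ are the induced metric and the extrinsic curvature.
Hence $\langle\tau_i^k\rangle={\rm diag}(\varepsilon,0,-p,\ldots,-p)$ with
\begin{equation}
p=-\frac{1-4\zeta}{2}\,\sigma\langle\varphi^2\rangle ,\qquad
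\varepsilon=-p\pm\frac{\zeta}{a}\langle\varphi^2\rangle .  \label{ep}
\end{equation}
The upper sign refers to the RR region and the lower one to the RL region.
It remains to renormalize the field square on the plate. After rotation to
imaginary frequencies, its mode sum in the RR region reads \cite{SS}
\begin{equation}
\langle\varphi^2\rangle=\int\frac{d^Dq}{(2\pi)^D}\,G ,\qquad
G=\frac{a}{y(z,x)+\kappa},\qquad y(z,x)=-\frac{xK_z'(x)}{K_z(x)} .
\label{modesum}
\end{equation}
Here ${\bf q}=(\omega,{\bf k})$ consists of the Euclidean proper frequency
and the momentum along the plate, $z=a|\omega|$ and $x=a\sqrt{k^2+m^2}$. We
also write
\[
\Omega=\sqrt{q^2+m^2},\qquad r=\sqrt{x^2+z^2}=a\Omega ,\qquad u=x^2/r^2 .
\]
At fixed ${\bf q}$ the variable $u$ does not depend on $a$.

The Bessel equation gives
\begin{equation}
x\partial_xy=y^2-r^2 ,  \label{Ric}
\end{equation}
so that $x\partial_x(y-r)=(y-r)(y+r)-ur$. This is negative when $y-r\leq0$
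and positive when $y-r\geq1$. Since $y-r\to1/2$ as $x\to\infty$, neither
case occurs, and
\begin{equation}
r<y<r+1 .  \label{apriori}
\end{equation}
Thus $y+\kappa>0$, and $y$ increases with $x$ from $z$ to infinity.

Equation (\ref{Ric}) has the formal solution $\sum_lY_l(u)r^{1-l}$, where
$Y_0=1$ and
\[
2Y_l=(2-l)uY_{l-1}+2u(1-u)\frac{dY_{l-1}}{du}-\sum_{j=1}^{l-1}Y_jY_{l-j}.
\]
The first polynomials are $Y_1=u/2$, $Y_2=u/2-5u^2/8$ and
$Y_3=u/2-9u^2/4+15u^3/8$. We need this Debye series uniformly in $u$. Let
$\tilde y$ be the sum of its first $n$ terms. For large $r$ the difference
$d=y-\tilde y$ is bounded and obeys
$x\partial_xd=(y+\tilde y)d+O(r^{2-n})$, with $y+\tilde y\geq r$.
Integration from $2x$ down to $x$ gives $d=O(2^{-r})+O(r^{1-n})$. Therefore
\begin{equation}
y=\sum_{l=0}^{n-1}Y_l(u)r^{1-l}+O(r^{1-n}),\qquad r\to\infty ,  \label{Debye}
\end{equation}
uniformly in $u$, for every $n$.

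Define functions $G_l({\bf q})$, independent of $a$, by the formal expansion
\begin{equation}
\Big[\Omega+\sigma+\sum_{l\geq1}a^{-l}Y_l\Omega^{1-l}\Big]^{-1}
=\sum_{l\geq0}a^{-l}G_l .  \label{Gl}
\end{equation}
In particular,
\[
G_0=\frac1{\Omega+\sigma},\qquad G_1=-\frac{Y_1}{(\Omega+\sigma)^2},\qquad
G_2=\frac{Y_1^2}{(\Omega+\sigma)^3}-\frac{Y_2}{\Omega(\Omega+\sigma)^2}.
\]
With $\delta=y/r-1$ and the bounded positive quantity
$\theta=\Omega/(\Omega+\sigma)$ one has
$G=G_0-\Omega(\Omega+\sigma)^{-2}\delta/(1+\theta\delta)$. We use
(\ref{Debye}) for large $r$ and $0<\delta<1/r$ for bounded $r$, and obtain
\begin{equation}
\Big|G-\sum_{l=0}^{D-1}a^{-l}G_l\Big|\leq
\frac{C\,\Omega^{1-D}}{a^D(\Omega+\sigma)^2}.  \label{rem}
\end{equation}
The constant $C$ depends only on $D$ and on an upper bound for $\theta$. The
right side is integrable over ${\bf q}$, also for $m=0$, and its integral is
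at most ${\rm const}\cdot a^{-D}/(m+\sigma)$.

Now insert in (\ref{modesum}) any uniformly bounded cutoff function of
${\bf q}$ that does not depend on $a$ and tends to 1 as the cutoff $\Lambda$
is removed. By (\ref{rem}) and dominated convergence,
\begin{equation}
\langle\varphi^2\rangle_\Lambda
=\sum_{l=0}^{D-1}\frac{c_l(\Lambda,m,\sigma)}{a^l}+\ren+o(1),  \label{split}
\end{equation}
where $c_l$ is the regularized integral of $G_l$, and
\begin{equation}
\ren=\int\frac{d^Dq}{(2\pi)^D}
\Big[\frac{a}{y+\kappa}-\sum_{l=0}^{D-1}\frac{G_l}{a^l}\Big]  \label{ren}
\end{equation}
converges absolutely. All divergences, and all dependence on the cutoff
function, lie in a polynomial of degree at most $D-1$ in the extrinsic
curvature $1/a$. We call such polynomials \emph{local}. They are the
counterterms for $\varphi^2$ on the plate, and the normalization condition
\begin{equation}
\lim_{a\to\infty}a^{D-1}\ren=0\qquad(m,\sigma\ \mbox{fixed})  \label{norm}
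\end{equation}
fixes them uniquely. Expression (\ref{ren}) satisfies this condition, and it
also vanishes as $m\to\infty$. Together with (\ref{ep}) it gives the
renormalized surface tensor.

Dominated convergence also shows that
$a^D\ren\to(2\pi)^{-D}\int d^Dq\,G_D$ at small acceleration. For example,
the Neumann condition has $G_3=-(u/2-11u^2/4+21u^3/8)/\Omega^4$, and in
$D=3$
\begin{equation}
\ren\sim-\frac{47}{4096\pi\,ma^3},\qquad\sigma=0,\quad ma\to\infty .
\label{Neum}
\end{equation}

The dependence on $\sigma$ becomes explicit when $y$ is taken as an
integration variable. For this we cut off (\ref{modesum}) at
$y<L=a\Lambda$ instead of $r<L$. In terms of ${\bf q}/\Lambda$, by
(\ref{Debye}) and the implicit function theorem, both cutoff surfaces and
the function $\Lambda G$ near them depend smoothly on $m/\Lambda$,
$\sigma/\Lambda$ and $1/L$, up to errors of arbitrarily high order in $1/L$.
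The two regularized integrals thus differ by
$\Lambda^{D-1}[S(m/\Lambda,\sigma/\Lambda,1/L)+O(L^{-D})]$, with $S$ smooth
near the origin. Taylor's formula in $1/L$ turns this into a local
polynomial plus $O(1/\Lambda)$. So (\ref{split}) holds for the new cutoff
too, with different $c_l$.

A pointwise limit of local polynomials is local. We may therefore compute
$\ren$ by subtracting \emph{any} local polynomial that leaves a finite limit
obeying (\ref{norm}). This will be used twice.

For $y>z$ let $X(z,y)$ be the value of $x^2$ at which $y(z,x)=y$. Put
\[
v=1-\frac{z^2}{y^2},\qquad \Av F=\frac1y\int_0^ydz\,F ,\qquad t_+=\max(t,0).
\]
The averages of $v$, $v^2$, $v^3$, $v^4$ are $2/3$, $8/15$, $16/35$,
$128/315$. The regularized field square is
\begin{equation}
\langle\varphi^2\rangle_\Lambda=a^{1-D}\int_0^L\frac{dN(y)}{y+\kappa}
=a^{1-D}\Big[\frac{N(L)}{L+\kappa}+\int_0^L\frac{N(y)\,dy}{(y+\kappa)^2}\Big],
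\label{cutN}
\end{equation}
with the counting function
\begin{equation}
N(y)=\frac{C_D\,y}{D-1}\Av\big[(X-M^2)_+^{(D-1)/2}\big],\qquad
C_D=\frac{2}{\pi(4\pi)^{\frac{D-1}2}\Gamma(\frac{D-1}2)} .  \label{N}
\end{equation}

Dividing (\ref{Debye}) by $y$ and solving for $r/y$ near 1, we find
$X=\sum_{l<n}e_l(v)y^{2-l}+O(y^{2-n})$, uniformly in $v$. By (\ref{Ric}),
\begin{equation}
(vy^2-X)X'=2X ,  \label{Xeq}
\end{equation}
where from now on a prime denotes $\partial_y$ at fixed $z$, so that
$v'=2(1-v)/y$. Hence $e_0=v$ and
\[
e_{l+1}=-e_l-\frac12\sum_{j=1}^le_j\,d_{l+1-j},\qquad
d_l=(2-l)e_l+2(1-v)\frac{de_l}{dv}.
\]
This gives
\begin{equation}
e_1=-v,\quad e_2=\frac{v^2}2,\quad e_3=v^2-\frac{5v^3}4,\quad
e_4=2v^2-\frac{29v^3}4+\frac{11v^4}2 .  \label{el}
\end{equation}

For the rest of this section let $m=0$. Every $e_l$ is divisible by $v$, and
the order $n$ is arbitrary, so the power in (\ref{N}) can be expanded under
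the average. We get $N\sim\sum_ln_ly^{D-l}$ at large $y$, where, as formal
series in $t$,
\[
\sum_ln_lt^l=\frac{C_D}{D-1}\Av\Big[\Big(\sum_le_lt^l\Big)^{(D-1)/2}\Big].
\]
The polynomial $P(y)=\sum_{l=0}^{D-1}n_ly^{D-l}$ contributes a local
polynomial to (\ref{cutN}), as one sees by rescaling $y$ by $a$. The
remainder $N-P$ is bounded, so its contribution has a finite limit of order
$a^{-D}$. It follows that
\begin{equation}
\ren=\frac1{a^{D-1}}\int_0^\infty\frac{R(y)\,dy}{(y+\sigma a)^2},\qquad
R=N-P .  \label{Stieltjes}
\end{equation}
The function $R$ depends on no parameter other than $D$.

At large $y$ one has $R=n_D+n_{D+1}/y+O(y^{-2})$. At small $y$ one has
$R=-n_{D-1}y+O(y^2)$, because $X<y^2$. Consequently
\begin{equation}
a^{D-1}\ren=
\begin{cases}
n_D\,\kappa^{-1}+n_{D+1}\,\kappa^{-2}\ln\kappa+O(\kappa^{-2}),
&\kappa\to\infty,\\
n_{D-1}\ln\kappa+O(1),&\kappa\to0 .
\end{cases}  \label{limits}
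\end{equation}
In particular, $\varepsilon$ and $-p$ tend to $(1-4\zeta)n_D/(2a^D)$ as
$\sigma\to\infty$. From (\ref{el}), in $D=3$,
\begin{equation}
\pi^2N=\frac y4\Av X
=\frac{y^3}6-\frac{y^2}6+\frac y{15}-\frac1{105}-\frac1{315y}+O(y^{-2}).
\label{N3}
\end{equation}
In $D=2$ one finds $n_1=-1/(8\pi)$ and $n_2=1/(64\pi)$. In $D=4$ one finds
$n_3=-47/(4096\pi^2)$ and $n_4=29/(16384\pi^2)$.

The zeta function result is recovered as follows. The method of
Ref.~\cite{SS} inserts $z^{-s}\cos(\pi s/2)$ in (\ref{modesum}). The
subtracted integral is then regular at $s=0$, where it equals (\ref{ren}).
In $D=3$ the term $G_l$ contributes $a^{-l-s}\cos(\pi s/2)/(2\pi^2)$ times
the analytic continuation of
$\int_0^1dt\,t^{-s}\int_0^\infty d\Omega\,\Omega^{2-s}G_l$, with $u=1-t^2$.
These are beta integrals. Up to $O(s)$, for $l=0,1,2$ they equal
$\sigma^{2-l-s}$ times
\[
\frac1s+1,\qquad\frac2{3s}+\frac59,\qquad\frac2{15s}+\frac{16}{225}.
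\]
Thus, up to $O(s)$,
\begin{equation}
\langle\varphi^2\rangle_s=\ren+\frac1{\pi^2a^2}
\Big[\Big(\frac{\kappa^2}2+\frac\kappa3+\frac1{15}\Big)
\Big(\frac1s-\ln\kappa\Big)
+\frac{\kappa^2}2+\frac{5\kappa}{18}+\frac8{225}\Big].  \label{zeta}
\end{equation}
The logarithm of $a$ appears because $z=a|\omega|$ ties the regularization
scale to the acceleration.

The residue can be checked against the Robin heat kernel coefficient
\cite{Vass03}. Per unit boundary volume, outside a cylinder of radius $a$ in
four flat dimensions, this coefficient is
\[
a_4=-\frac{32+192\kappa+480\kappa^2+480\kappa^3}{360(4\pi)^2a^3},
\]
and $-2\partial_\sigma a_4$ equals the residue in (\ref{zeta}). The residue
in the preprint \cite{SS} is four times larger. The radial and angular
integrals in its asymptotic part each equal one half of a beta function, and
these two factors $1/2$ are omitted there.

\section{Sign of the surface energy density in the RR region}
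\label{sec:sign}

In this section $D=3$. The coefficient $e_3$ changes sign at $v=4/5$, so the
first three terms of the expansion of $X$ bound it from neither side. We
shall construct an upper bound that differs from these three terms by a
function of zero average.

Write $X=v(y^2-y+\psi)$. Then $\psi<y$ by (\ref{apriori}), and
$\psi=v/2+O(1/y)$. Equation (\ref{Xeq}) becomes $Q[\psi]=0$, where
\[
Q[\chi]=2y\chi-(y-\chi)\big[v+(v\chi)'\big].
\]
Wherever $\chi<y$ we have
\begin{equation}
(v\psi-v\chi)'=\frac{2y\psi}{y-\psi}-\frac{2y\chi}{y-\chi}
+\frac{Q[\chi]}{y-\chi}.  \label{compare}
\end{equation}
Fix $z$, and let $\chi$ be continuous and piecewise smooth, with
$\chi\to1/2$ as $y\to\infty$. Suppose that $Q[\chi]>0$. If $\psi\geq\chi$ at
some point, (\ref{compare}) makes $v(\psi-\chi)$ increase strictly from that
point on. This is impossible, since the difference tends to zero. So
$Q[\chi]>0$ implies $\psi<\chi$. In the same way, $Q[\chi]<0$ and $\chi<y$
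imply $\psi>\chi$.

We apply this to the functions
\begin{equation}
\psi_1=\frac{vy}{2y+v},\qquad \psi_2=\frac v2+bw,\qquad
w=\frac45-v,\qquad b=\min\Big(\frac12,\frac1{y+1}\Big).  \label{barriers}
\end{equation}
For the first, $\psi_1<y$ and $Q[\psi_1]=-(y-\psi_1)(v\psi_1)'$. This is
negative, because $v\psi_1$ increases with $y$ and with $v$, and $v'\geq0$.

For the second, $\psi_2=(1-2b)v/2+4b/5$ is positive. When $y<1$ it equals
$2/5$, and
\[
Q[\psi_2]=v\,\frac{2-y}5+\frac{4(1-v)}{5y}\Big(y^2-y+\frac25\Big)>0 .
\]
When $y\geq1$ we use $yb=1-b$ and $b'=-b^2$ to get
$Q[\psi_2]=Q_0+\psi_2W/y$, where
\begin{align*}
W&=y(v\psi_2)'=2(1-v)\big[(1-2b)v+\tfrac45b\big]-b(1-b)vw,\\
Q_0&=\tfrac52w^2+2b(1-v)\big(3v-\tfrac85\big)-b^2vw .
\end{align*}
Since $w\leq1-v$, we have $W\geq b(1-v)(8/5-v)\geq0$. If $w<0$, the first
term of $Q_0$ is positive and the other two are nonnegative. If $w\geq0$,
then $Q_0$ is concave in $b$, nonnegative at $b=0$, and equal to
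$v(8-5v)/20>0$ at $b=1/2$. In both cases $Q_0>0$ for $0<b\leq1/2$. We have
proved that
\begin{equation}
\psi_1<\psi<\psi_2\qquad\mbox{for all }y>z\geq0 .  \label{psibounds}
\end{equation}

Consider first the massless field, for which
$\pi^2R=(y/4)\Av[v(\psi-v/2)]$. Since $\Av[vw]=0$, the upper bound gives
$R<0$. The lower bound gives $\pi^2R>-(y/8)\Av[v^3/(2y+v)]$. We apply
Jensen's inequality to the concave function $v/(2y+v)$ with the weight
$v^2$, for which the mean of $v$ is $6/7$. The result is
\begin{equation}
-\frac y{35y+15}<\pi^2R(y)<0,\qquad y>0 .  \label{Rbounds}
\end{equation}
Substitution in (\ref{Stieltjes}) yields, for all $a>0$ and $\sigma>0$,
\begin{equation}
-\frac1{15\pi^2a^2}\,\frac{\nu-1-\ln\nu}{(\nu-1)^2}<\ren<0,\qquad
\nu=\frac{7\sigma a}3 .  \label{twosided}
\end{equation}
By (\ref{limits}), the lower bound is asymptotically exact at large
acceleration.

In terms of the acceleration $g=1/a$, the kernel multiplying $R$ in
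(\ref{Stieltjes}) is $g^4/(gy+\sigma)^2$. It increases with $g$, so $\ren$
decreases strictly with the acceleration. Differentiating three times, we
also find
\begin{equation}
\frac{\partial^3\ren}{\partial g^3}
=24\sigma^3g\int_0^\infty\frac{R(y)\,dy}{(gy+\sigma)^5}<0 .  \label{third}
\end{equation}
No local polynomial contributes to this derivative.

Now let $m>0$, and put $\mu=M/\sqrt v$ and $f(y)=y/(y+\kappa)^2$. Note that
$\mu+\kappa>0$, and that $X>M^2$ requires $y>\mu$. Using $t_+=t+(-t)_+$, we
write the integral term of (\ref{cutN}) as $(4\pi^2a^2)^{-1}$ times
\[
\Av\Big[v\int_\mu^Ldy\,f\Big\{\Big(y^2-\mu^2-y+\frac v2\Big)
+\Big(\psi-\frac v2\Big)+(\mu^2+y-y^2-\psi)_+\Big\}\Big].
\]
Here the $y$ integral is taken at fixed $v$ and is absent when $\mu>L$. The
average is over $z/y\in(0,1)$.

Rescaling $y$ by $a$ shows that the first parenthesis contributes a local
polynomial. The boundary term in (\ref{cutN}) is local up to $o(1)$. This
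follows from (\ref{N3}) and from $\Av[(M^2-X)_+]\to0$ at $y=L\to\infty$. We
drop both and subtract one more local term, a multiple of $a^{-2}$. This
gives
\begin{equation}
\ren=\frac1{4\pi^2a^2}\Av\big[v(H_1+H_2)\big],  \label{massive}
\end{equation}
where
\[
H_1=\int_\mu^\infty dy\,f\Big(\psi-\frac v2\Big),\qquad
H_2=\int_\mu^\infty dy\,f\,(\mu^2+y-y^2-\psi)_+
-\frac{\mu^2}{4(\mu+\kappa)^2}.
\]
To justify (\ref{massive}) we must check (\ref{norm}). As $a\to\infty$,
$H_1=O(1/\mu)$. In $H_2$ put $y=\mu+t$. Only $0<t<1$ contributes, because
$\psi>0$. There the positive part is $\mu(1-2t)_++O(1)$, and
$f=f(\mu)[1+O(1/\mu)]$. The integral is thus $\mu f(\mu)/4+O(1/\mu)$, and
$H_2=O(1/\mu)$. Since $\mu\geq M$, condition (\ref{norm}) holds.

The combination $\psi+(\mu^2+y-y^2-\psi)_+$ is nondecreasing in $\psi$, and
strictly increasing for large $y$. Replacing $\psi$ by $\psi_2$ therefore
increases (\ref{massive}) strictly. Call the resulting functions $\bar H_1$
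and $\bar H_2$. We bound their averages by the following elementary fact.
Suppose that $j(v)\geq0$ for $v<v_0$, $j(v)\leq0$ for $v>v_0$, and
$\Av j\leq0$. Then for any nonnegative nondecreasing $F(v)$,
\begin{equation}
\Av[jF]\leq F(v_0)\Av j\leq0 .  \label{cheb}
\end{equation}
Taking $j=vw$ and $F=\int_\mu^\infty dy\,fb$, and recalling that $\mu$
decreases with $v$, we get $\Av[v\bar H_1]\leq0$.

For the second function, $y+\kappa\geq\mu+\kappa$ gives
$\bar H_2\leq J/(\mu+\kappa)^2$, where
\[
J=\int_\mu^\infty dy\,y\,(h-\eta)_+-\frac{\mu^2}4,\qquad
h=\mu^2-\Big(y-\frac12\Big)^2,
\]
\[
\eta=\psi_2-\frac14=(1-2b)\frac{2v-1}4+2b\cdot\frac3{20}.
\]
The integral $\int_\mu^\infty dy\,y\,h_+$ equals $\mu^2/4-1/192$ for
$\mu\geq1/4$ and $2\mu^3/3$ for $\mu\leq1/4$. It never exceeds $\mu^2/4$.

If $v\geq1/2$, then $\eta\geq\eta_0=\min[(2v-1)/4,\,3/20]\geq0$. Where
$y\geq\mu$ and $h>0$, one has $y<\mu+1/2$ and $h\leq y-1/4<\mu+1$. Hence
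$(h-\eta)_+\leq h_+[1-\eta_0/(\mu+1)]$, and
\[
J\leq-\frac{\eta_0}4\,\frac{\mu^2}{\mu+1}.
\]

If $v<1/2$, then $-\eta\leq\eta_1(y-1)_+/(y+1)\leq(y-1)_+/8$, where
$\eta_1=(1-2v)/4$. For $y\geq\mu+3/5$ one has
\[
-h\geq\Big(y-\frac12\Big)^2-\Big(y-\frac35\Big)^2
=\frac15\Big(y-\frac{11}{20}\Big)\geq\frac{(y-1)_+}8 ,
\]
so the integrand of $J$ vanishes there. On the remaining interval we bound
the increasing function $y(y-1)_+/(y+1)$ by its value at the upper end:
\[
J\leq\frac{3\eta_1}5\,\frac{(\mu+3/5)(\mu-2/5)_+}{\mu+8/5}
\leq\frac{3\eta_1}5\,\frac{\mu^2}{\mu+1}.
\]

Since $v\mu^2=M^2$, the two cases combine into $v\bar H_2\leq jF$, with
\[
j=\frac3{10}\Big(\frac12-v\Big)_+
-\frac18\Big[\Big(v-\frac12\Big)_+-\Big(v-\frac45\Big)_+\Big],\qquad
F=\frac{M^2}{(\mu+1)(\mu+\kappa)^2}.
\]
The function $F$ increases with $v$. From
$\Av[(v-v_0)_+]=\frac23(1-v_0)^{3/2}$ and $\Av v=2/3$ we obtain
\[
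\Av j=\frac{7\sqrt2}{240}+\frac{\sqrt5}{300}-\frac1{20}
<0.0413+0.0075-0.05<0 .
\]
So (\ref{cheb}) gives $\Av[v\bar H_2]\leq0$. Together with (\ref{twosided})
this proves that, in the RR region in $D=3$,
\begin{equation}
\boxed{\ \ren<0\quad\mbox{for all }\ a>0,\ \ m\geq0,\ \ \sigma>-m .\ }
\label{main}
\end{equation}

Equivalently, whatever local counterterms are chosen, the field square on
the plate lies strictly below its own second order Taylor polynomial at zero
acceleration. The signs of $\varepsilon$ and $p$ for any $\zeta$ now follow
from (\ref{ep}). For minimal coupling the tensor is of cosmological constant
type, with $\varepsilon=-p=\sigma\ren/2$. This is negative for all
$\sigma>0$ and positive for $-m<\sigma<0$. For a massless minimally coupled
field it decreases monotonically with the acceleration, between the limits
\begin{equation}
\varepsilon\sim-\frac1{210\pi^2a^3}\quad(\sigma a\to\infty),\qquad
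\varepsilon\sim\frac{\sigma\ln(\sigma a)}{30\pi^2a^2}\quad(\sigma a\to0).
\label{epslimits}
\end{equation}

\section{Renormalized energy density and stresses in the RL region}
\label{sec:RL}

Between the plate and the horizon, formula (\ref{modesum}) holds with $y$
replaced by $y_{\rm L}=x\,\partial_x\ln I_z(x)$ \cite{SS}. By the Dirichlet
principle,
\[
y_{\rm L}=\min_{\chi(1)=1}\int_0^1d\rho\,\rho
\Big[\Big(\frac{d\chi}{d\rho}\Big)^2
+\Big(\frac{z^2}{\rho^2}+x^2\Big)\chi^2\Big].
\]
Thus $y_{\rm L}$ is positive and increases with $z$ and $x$. The trial
function $\rho^r$ gives $y_{\rm L}<r$. When $\sigma<0$, stability requires
in addition $\kappa>-MI_1(M)/I_0(M)$, which we assume.

The Riccati equation is now $x\partial_xy_{\rm L}=r^2-y_{\rm L}^2$. The
proof of (\ref{Debye}) applies with $Y_l\to(-1)^lY_l$, if one integrates
from $x/2$ up to $x$ and starts from $d=O(r)$. This gives (\ref{rem}) for
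large $r$. The region of bounded $r$ contributes a convergent integral at
each $a$. For large $a$ this region is empty if $m>0$. If $m=0$ it has
$\theta\leq1/2$ and $|\delta|<1$, so (\ref{rem}) holds there as well.
Finally, for $m=0$ and small $y$ one has $X_{\rm L}(z,y)\leq
X_{\rm L}(0,y)=O(y)$. Hence $N_{\rm L}=O(y^{(D+1)/2})$, which suffices for
the second limit in (\ref{limits}).

Consequently formulae (\ref{ren}), (\ref{Stieltjes}) and (\ref{limits}) hold
in the RL region, with $G_l$, $e_l$ and $n_l$ multiplied by $(-1)^l$. The
right side of (\ref{Neum}) changes sign. In (\ref{zeta}) the terms
$\kappa/3$ and $5\kappa/18$ change sign. The residue is then proportional to
$\kappa^2/2-\kappa/3+1/15$, which has no real zeros. So the sign of the
zeta function finite part depends on the scale at every $\kappa$.

From now on let $D=3$ and $m=0$. Equations (\ref{limits}) and (\ref{N3})
give
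\begin{equation}
\pi^2a^2\ren^{\rm(L)}=
\begin{cases}
\dfrac1{105\kappa}-\dfrac{\ln\kappa}{315\kappa^2}+O(\kappa^{-2}),
&\kappa\to\infty,\\[3mm]
\dfrac1{15}\ln\kappa+O(1),&\kappa\to0 .
\end{cases}  \label{Llimits}
\end{equation}
For minimal coupling, the cosmological constant on this face is therefore
positive at small acceleration and negative at large acceleration. By
continuity it vanishes at some finite value of $\sigma a$. For a thin plate
with the same $\sigma$ on both faces the terms in $1/\kappa$ cancel, and the
total is negative in both limits.

For a thin Neumann plate the poles cancel in the surface energy per unit
area, $E_{\rm N}=a(\varepsilon^{\rm(R)}+\varepsilon^{\rm(L)})$, as observed
in Ref.~\cite{SS}. By (\ref{zeta}) the elementary finite terms also cancel
as $\kappa\to0$, so the zeta function value coincides with ours. Writing
$X_{\rm L}=v(y^2+y+\psi_{\rm L})$ and using $R-R_{\rm L}=O(y^2)$ at small
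$y$, we obtain from (\ref{Stieltjes})
\begin{equation}
E_{\rm N}=\frac{\zeta}{4\pi^2a^2}\int_0^\infty\frac{dy}y
\Av\big[v(\psi-\psi_{\rm L})\big].  \label{EN}
\end{equation}

This integral can be bounded by one more comparison. The Riccati equation
gives
\[
(v\psi_{\rm L})'=v-\frac{2y\psi_{\rm L}}{y+\psi_{\rm L}},
\]
with $y+\psi_{\rm L}>0$, and with $v\psi_{\rm L}\to0$ as $y\to z$. Let
$\gamma(y)=\min(y,\,1,\,1/2+1/y)$. On each of the intervals $(0,1)$, $(1,2)$
and $(2,\infty)$ one checks directly that
\[
\frac{4\gamma}y\geq\gamma'\geq1-\frac{2y\gamma}{y+\gamma}.
\]
It follows that
\[
(\gamma v^2)'=v\Big[v\gamma'+(1-v)\frac{4\gamma}y\Big]
\geq v-\frac{2y\gamma v}{y+\gamma v}.
\]
Thus $v(\psi_{\rm L}-\gamma v)$ starts from zero and decreases wherever it
is positive, so $\psi_{\rm L}\leq\gamma v$. Combining this with
(\ref{Rbounds}), for $\zeta\neq0$ we find
\begin{equation}
\frac{a^2E_{\rm N}}\zeta>-\frac2{15\pi^2}\int_0^\infty\frac{dy}y
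\Big(\gamma-\frac{7y}{14y+6}\Big)
=-\frac{3-\ln(7/6)}{15\pi^2}>-0.02 .  \label{ENbound}
\end{equation}
The numerical value $-0.0309$ given in the preprint \cite{SS} is
incompatible with this bound. Formula (\ref{EN}) is a convergent expression
from which it can be recomputed.

\section{Conclusion}
\label{sec:conc}

We have renormalized the surface energy-momentum tensor on both faces of a
uniformly accelerated Robin plate, for any mass and any $D\geq2$. The
divergences of the field square form a polynomial of degree at most $D-1$ in
the acceleration, and condition (\ref{norm}) leads to the unique finite
result (\ref{ren}). For a massless field this takes the form
(\ref{Stieltjes}), with the explicit limits (\ref{limits}). In $D=3$ the
earlier zeta function expression differs from it by the elementary function
in (\ref{zeta}).

In $D=3$ the renormalized field square on the RR face is negative for all
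accelerations, all masses and all $\sigma>-m$. For a massless field it is
also monotonic in the acceleration and obeys the bounds (\ref{twosided}),
while on the RL face it changes sign. The statements about $\varepsilon$ and
$p$ refer to the tensor (\ref{ep}) with the normalization (\ref{norm}).
Curvature terms in the classical action of the plate would contribute
separately. Inequality (\ref{third}) and the Taylor form of (\ref{main}) do
not depend on the local counterterms.

We have not shown that the zero on the RL face is unique. Nor have we
determined the sign at intermediate accelerations for the sum over both
faces, or for $D\neq3$. For a massless field, formula (\ref{Stieltjes})
reduces these questions to properties of counting functions that contain no
physical parameters.

\end{document}
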